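# The arctic ellipse of the slanted T-system from the arcsine law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco and Vu found an arctic ellipse for the dimer model on pinecone graphs attached to the uniform $(r,s,t)$-slanted solution of the $T$-system. We give a short proof of their theorem for every admissible $(r,s,t)$. The probability of an edge is a value of the distribution function of an integer-valued random variable, whose generating function is a single binomial sum. On the unit circle this sum gives an arcsine law, and hence the liquid phase with explicit edge probabilities. On the real axis it gives exponential tails, and hence the four frozen phases. No singularity analysis, saddle point, Kasteleyn matrix or earlier arctic theorem is used.

## 1. Introduction

The $T$-system, or octahedron recurrence, evolves a function on a three-dimensional lattice from its values on a stepped surface. Speyer [Sp] proved that each value of the solution is the partition function of a dimer model on a planar graph determined by that surface. Flat surfaces give Aztec diamonds, and slanted ones give the pinecones of Bousquet-Mélou, Propp and West [BPW].

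A random matching of a large Aztec diamond is frozen outside the inscribed circle and disordered inside it. Jockusch, Propp and Shor [JPS] proved this with an exclusion process. Cohn, Elkies and Propp [CEP] obtained the limiting edge probabilities, and an ellipse in the biased case, from saddle point estimates and bounds on exponential sums. Other proofs use discrete orthogonal polynomial ensembles [Jo] or a variational problem [Ro]. More recently, Berggren, Borodin and George [BBG] treated a large family of periodic graphs by double contour integrals. They also report work of Boutillier, de Tilière and Deb on the inverse Kasteleyn matrix of Speyer's graphs.

Di Francesco and Vu [DV], following [DS], differentiate the $T$-system to obtain a rational generating function for a local dimer density. They then locate the arctic curve by multivariate singularity analysis, for which the theory of conical singularities is developed in [BP]. Their arctic theorem [DV, Theorem 3.4] states that, for uniform slanted data, an explicit ellipse inscribed in the scaled pinecone separates a liquid phase from four frozen ones.

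Our aim is to prove that theorem by elementary means. We differentiate with respect to the weight of an edge rather than a face. The slanted geometry then enters through a single integer $n$, the depth of the edge below the apex, and the edge probability takes the form $\mathbb P(Z_{a,b}\le n)$. Lévy's continuity theorem and Markov's inequality, applied to the generating function of $Z_{a,b}$, give the two phases. The only result on dimers that we quote is Speyer's algebraic identity, which is also the starting point of [DV].

Several ingredients are known, and we prove them again below.

- For Aztec diamonds, edge probabilities are sums of nonnegative "creation rates". This goes back to Gessel, Ionescu and Propp; see [CEP] and [BBCCR, §6.1]. The arctangent formula that we obtain is that of [CEP] in projective coordinates.
- The law of $Z_{a,b}$ and the rational function (3.3) occur in quantum optics [JC]. The limit in Lemma 3.3(a) is of the classical Mehler–Heine type.
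- Lemma 2.2 is the standard double-dimer argument; see [Ke] for that model.

Our contribution is to treat the sum of creation rates as a distribution function and to read both phases from its transform, so that no individual rate has to be estimated.

Section 2 describes the model and its four crystals. Section 3 computes the edge probabilities and proves the arctic theorem, Theorem 3.4. Section 4 recovers the description of the phases by the face density of [DV] and discusses the scope of the method.

## 2. The $T$-system and dimers

### 2.1. Slanted initial data

Let $\Lambda=\{(i,j,k)\in\mathbb Z^3: i+j+k\text{ even}\}$. The $T$-system for a positive function on $\Lambda$ is

$$T_{i,j,k+1}T_{i,j,k-1}=T_{i+1,j,k}T_{i-1,j,k}+T_{i,j+1,k}T_{i,j-1,k}.\tag{2.1}$$

We call this the relation *at* its top vertex $(i,j,k+1)$.

Fix integers $0\le r,s<t$ with $\gcd(r,s,t)=1$, and put $m=ri+sj+tk$. The points of $\Lambda$ with $0\le m<2t$ form the graph of a function $h:\mathbb Z^2\to\mathbb Z$, called the *surface*. It satisfies

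$$0\le h(i,j)+\frac{ri+sj}{t}<2,\tag{2.2}$$

and it changes by $\pm1$ between neighbours. We prescribe $T_{f,h(f)}=\tau_f>0$ for $f\in\mathbb Z^2$. Then (2.1) determines $T$ above the surface, by induction on $m$.

### 2.2. The dimer model on a pinecone

In each unit square of $\mathbb Z^2$ on which $h$ takes three values, draw the diagonal joining the two corners of equal height. This tiles the plane by squares and triangles. Let $\mathcal G$ be the dual graph, whose faces are the points $f\in\mathbb Z^2$.

An edge of $\mathcal G$ is *axial* if it crosses a unit segment of $\mathbb Z^2$, and *diagonal* otherwise. An axial edge separates a lower face from an upper face. Its *type* $\mathsf E,\mathsf W,\mathsf N$ or $\mathsf S$ is the compass direction from the lower face to the upper one.

Fix the apex $P=(0,0,K)$, with $K$ large and even. Any other apex can be moved to the vertical axis by a lattice translation that changes $m$ by a bounded amount, and this affects only the constants below. The *depth* of a face $f=(i,j)$ is

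$$n_f=K-2-h(f),$$

and $f$ is *closed* if $|i|+|j|\le n_f$. The pinecone $\mathcal G_K$ consists of the edges and vertices of the closed faces. A lower neighbour of a closed face is closed, so every axial edge of $\mathcal G_K$ has a closed lower face.

Let $v_f$ be the number of edges of $\mathcal G_K$ bordering $f$, and let $\mathcal N_f(M)$ be the number of them in a perfect matching $M$ of $\mathcal G_K$. Set

$$W(M)=\prod_f\tau_f^{\epsilon_f(M)},\qquad 
\epsilon_f=\begin{cases}v_f/2-1-\mathcal N_f& f\text{ closed},\\ \lceil v_f/2\rceil-\mathcal N_f&\text{otherwise.}\end{cases}$$

The following is the Main Theorem of [Sp, §§2–3], with all edge variables but one set to $1$.

**Theorem 2.1 (Speyer).** *We have $T_P=\sum_M W(M)$. Moreover, let $e$ be an edge of $\mathcal G_K$ of type $\mathsf E$ with lower face $f=(i,j)$, and put*

$$Q_\ell=(i-\ell,\;j,\;h(f)+2+\ell).\tag{2.3}$$

*If the last term of (2.1) is multiplied by $\gamma$ in the relations at $Q_0,Q_1,Q_2,\dots$, then $T_P$ becomes $\sum_M\gamma^{\mathbf 1(e\in M)}W(M)$.*

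The model of [DV] is the probability measure $\mathbb P(M)=W(M)/T_P$. Up to a constant, $W(M)$ is the product over the dimers of $1/(\tau_f\tau_{f'})$, where $f,f'$ are the faces that the dimer separates.

### 2.3. Crystals and height increments

A square tile has one side of each type. In a unit square cut into two triangles, opposite sides have the same type, and each triangle has one horizontal and one vertical side. Hence, for each type $\nu$, the edges of type $\nu$ extend uniquely by diagonal edges to a perfect matching $M_\nu$ of $\mathcal G$. These are the four *crystals*.

Take a horizontal lattice segment of length $L$ whose dual edges lie in $\mathcal G_K$. Its *flux* $\Phi(M)$ is the number of dimers of type $\mathsf E$ crossing it, minus the number of type $\mathsf W$. Up to a deterministic term, this is the increment of the dimer height function along the segment. For vertical segments we use $\mathsf N$ and $\mathsf S$.

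**Lemma 2.2.** *For all $\eta>0$, we have $\mathbb P(|\Phi-\mathbb E\Phi|\ge\eta)\le 2e^{-\eta^2/2L}$.*

*Proof.* Go around each tile counterclockwise. Colour it black if $h$ rises along its horizontal sides and falls along its vertical sides, and white if the opposite happens. Every tile gets a colour, and adjacent tiles get different colours. An edge crossing a horizontal segment has its black end to the north exactly when its type is $\mathsf E$.

Let $M'$ be an independent copy of $M$. The set $M\triangle M'$ is a union of disjoint cycles. Orient them by directing $M$ from black to white and $M'$ from white to black. Exchanging $M$ and $M'$ along a cycle reverses it and preserves $W(M)W(M')$. So, given the unoriented cycles, their orientations are independent and uniform.

Now $\Phi(M)-\Phi(M')$ is the net number of southward crossings of the segment. Each cycle is a simple closed curve and so contributes $0$ or $\pm1$, and at most $L$ cycles meet the segment. By Jensen's inequality,

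$$\mathbb E\,e^{\lambda(\Phi-\mathbb E\Phi)}\le\mathbb E\,e^{\lambda(\Phi(M)-\Phi(M'))}\le(\cosh\lambda)^L\le e^{L\lambda^2/2}.$$

Apply Markov's inequality with $\lambda=\pm\eta/L$. Vertical segments are treated in the same way. ∎

## 3. Uniform slanted initial data

### 3.1. The uniform solution and its linearization

Let $\alpha>1$ solve $\alpha^{t^2}=\alpha^{r^2}+\alpha^{s^2}$, and set

$$A=\alpha^{r^2-t^2},\qquad B=\alpha^{s^2-t^2},\qquad A+B=1.$$

The uniform initial data are the values on the surface of $T=\alpha^{m(m-1)/2}$. For this function, the two terms on the right of (2.1) are $A$ and $B$ times the left side. It therefore solves (2.1), and the linearization of (2.1) for $\log T$ is the operator

$$\square\phi(i,j,k)=\phi(i,j,k)+\phi(i,j,k-2)-A\sum_\pm\phi(i\pm1,j,k-1)-B\sum_\pm\phi(i,j\pm1,k-1).\tag{3.1}$$

By induction on $m$, a function $\phi$ is determined above the surface by its values on the surface and by $\square\phi$ above it.

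A fundamental solution is

$$g(i,j,n)=G_n\Big(\frac{n+i+j}2,\frac{n+i-j}2\Big),\tag{3.2}$$

where $G_n(a,b)$ vanishes if an index is negative and is otherwise defined by

$$\sum_{a,b,n\ge0}G_n(a,b)X^aY^bz^n=\frac1D,\qquad D=1-z\big(A(1+XY)+B(X+Y)\big)+z^2XY.\tag{3.3}$$

Indeed, multiplying (3.3) by $D$ and comparing coefficients gives $\square g=\mathbf 1_{\{0\}}$. Since $G_n(a,b)=0$ unless $0\le a,b\le n$, the function $g$ is supported in the cone $|i|+|j|\le n$.

### 3.2. Edge probabilities

**Lemma 3.1.** *For integers $a,b\ge0$, there is a random variable $Z_{a,b}$ with $\mathbb P(Z_{a,b}=n)=B\,G_n(a,b)$ for all $n\ge 0$. For $0<|z|<1/A$,*

$$\mathbb E\,z^{Z_{a,b}}=\frac{B\,w^{a+b}}{1-Az}\sum_{q\ge0}\binom aq\binom bq\kappa^q,\qquad w=\frac{Bz}{1-Az},\quad\kappa=\frac{A(1-z)^2}{B^2z}.\tag{3.4}$$

*Proof.* Let

$$O=\begin{pmatrix}\sqrt A&-\sqrt B\\ \sqrt B&\sqrt A\end{pmatrix},\qquad H=\begin{pmatrix}1&0\\0&X\end{pmatrix}O\begin{pmatrix}1&0\\0&Y\end{pmatrix}O^{\mathsf T}.$$

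Then $D=\det(1-zH)$, so $1/D=\sum_n z^n\operatorname{tr}\operatorname{Sym}^nH$. In the orthonormal basis of symmetric tensors given by normalized monomials, $\operatorname{Sym}^n$ sends $\operatorname{diag}(1,X)$ to $\operatorname{diag}(1,X,\dots,X^n)$ and commutes with transposition. Hence

$$G_n(a,b)=\big((\operatorname{Sym}^nO)_{ab}\big)^2\ge0\qquad(0\le a,b\le n).$$

Next, using $A+B=1$, we have

$$D=(1-Az)\big[(1-wX)(1-wY)-\kappa w^2XY\big].$$

Therefore

$$\frac1D=\frac1{1-Az}\sum_{q\ge0}\kappa^q\,\frac{(wX)^q}{(1-wX)^{q+1}}\,\frac{(wY)^q}{(1-wY)^{q+1}}.$$

The coefficient of $X^aY^b$ shows that $\sum_nB\,G_n(a,b)z^n$ equals the right side of (3.4). This is a rational function whose only finite pole is $1/A>1$. At $z=1$ we have $w=1$ and $\kappa=0$, so the total mass is $1$. ∎

**Lemma 3.2.** *Let $e$ be an edge of $\mathcal G_K$ of type $\mathsf E$, whose lower face $f=(i,j)$ has depth $n$. Then*

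$$\mathbb P(e\in M)=\mathbb P(Z_{a,b}\le n),\qquad a=\frac{n-i-j}2,\quad b=\frac{n-i+j}2.\tag{3.5}$$

*Proof.* Insert $\gamma$ as in Theorem 2.1 and let $\phi=\partial_\gamma\log T|_{\gamma=1}$. Then $\phi(P)=\mathbb P(e\in M)$, and $\phi=0$ on the surface. Differentiating (2.1) gives $\square\phi=B\sum_{\ell\ge0}\mathbf 1_{\{Q_\ell\}}$ above the surface.

Since $h$ changes by $\pm1$ between neighbours, the upward cone from each $Q_\ell$ with $\ell\ge0$ lies strictly above the surface. Thus $B\sum_{\ell\ge0}g(\,\cdot-Q_\ell)$ satisfies the same two conditions, and so it equals $\phi$. Finally, $P-Q_\ell=(\ell-i,-j,n-\ell)$, so (3.2) gives

$$B\,g(P-Q_\ell)=B\,G_{n-\ell}(a,b)=\mathbb P(Z_{a,b}=n-\ell),\tag{3.6}$$

with $a,b$ independent of $\ell$. Sum over $\ell\ge0$. ∎

The signs of $r$ and $s$ played no role. The other three types therefore follow from the reflections $i\mapsto-i$ and $i\leftrightarrow j$, the second of which exchanges $A$ and $B$.

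### 3.3. The arctic phenomenon

#### 3.3.1. Asymptotics of $Z_{a,b}$

Put

$$\mu=\frac{a+b}B,\qquad R=\frac{2\sqrt{Aab}}B.$$

**Lemma 3.3.** *Let $0\le a,b\le n$ and $Z=Z_{a,b}$.*

(a) *If $n\to\infty$ while $a/n$ and $b/n$ converge, then $(Z-\mu)/n$ converges in law to $\bar R\cos\Theta$, where $\bar R=\lim R/n$ and $\Theta$ is uniform on $[0,\pi]$.*

(b) *For each $\eta>0$ there is $c>0$, depending only on $\eta$ and $A$, such that $\mathbb P(|Z-\mu|\ge R+\eta n)\le4e^{-cn}$.*

*Proof.* Take $z=e^\lambda$ with $\lambda$ small and complex. Then $\log w=\lambda/B+O(\lambda^2)$ and $\kappa=4AB^{-2}\sinh^2(\lambda/2)$. Formula (3.4) becomes

$$\mathbb E\,e^{\lambda(Z-\mu)}=e^{O(|\lambda|+n|\lambda|^2)}\sum_{q\ge0}\binom aq\binom bq\kappa^q,\qquad ab\kappa=\Big(\frac{R\lambda}2\Big)^2\big(1+O(\lambda^2)\big).$$

The $q$-th term has modulus at most $|ab\kappa|^q/q!^2$.

For (a), take $\lambda=\mathrm i\xi/n$ with $\xi$ real. The prefactor tends to $1$. By dominated convergence, the sum tends to

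$$\sum_{q\ge0}\frac{(-\bar R^2\xi^2/4)^q}{q!^2}=\mathbb E\,e^{\mathrm i\xi\bar R\cos\Theta},$$

where we used $\mathbb E\cos^{2q}\Theta=4^{-q}\binom{2q}q$. Lévy's continuity theorem applies.

For (b), take $\lambda$ real. The sum is at most $e^{2\sqrt{ab\kappa}}$, so there are constants $C,\lambda_0>0$ with

$$\mathbb E\,e^{\lambda(Z-\mu)}\le2e^{R|\lambda|+Cn\lambda^2}\qquad(|\lambda|\le\lambda_0).$$

Apply Markov's inequality with $\lambda=\pm\min(\lambda_0,\eta/2C)$. ∎

#### 3.3.2. The arctic ellipse

The *position* of a face $f$ is $(u,v)=f/K$, and the position of an axial edge is that of its lower face. The scaling domain and the arctic curve of [DV] are

$$\mathcal D:\ t(|u|+|v|)\le t+ru+sv,\qquad\mathcal E:\ Bt^2u^2+At^2v^2=AB\,(t+ru+sv)^2.$$

Introduce the projective coordinates

$$(x,y)=\frac{t\,(u,v)}{t+ru+sv},\qquad (u,v)=\frac{t\,(x,y)}{t-rx-sy},\tag{3.7}$$

and the functions

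$$\Delta=AB-Bx^2-Ay^2,$$

$$d_{\mathsf E}=x-A,\qquad d_{\mathsf W}=-x-A,\qquad d_{\mathsf N}=y-B,\qquad d_{\mathsf S}=-y-B.$$

The *corner* $\mathcal C_\nu$ is the part of $\mathcal D$ where $\Delta<0$ and $d_\nu>0$. Define

$$p_\nu=\frac12+\frac1\pi\arctan\frac{d_\nu}{\sqrt\Delta}\quad\text{where }\Delta>0,\qquad p_\nu=\mathbf 1_{\mathcal C_\nu}\quad\text{where }\Delta<0.$$

**Theorem 3.4.** *Let $M$ be the random matching of $\mathcal G_K$ with uniform $(r,s,t)$-slanted initial data, and let $K\to\infty$.*

1. *(Geometry.) The rescaled pinecones converge to the quadrilateral $\mathcal D$. The curve $\mathcal E$ is an ellipse tangent to its four sides, and the part of $\mathcal D$ outside $\mathcal E$ is the disjoint union of the four corners.*

2. *(Frozen phases.) Fix a compact subset of $\mathcal C_\nu$. With probability $1-O(e^{-cK})$, the matching $M$ agrees with the crystal $M_\nu$ around every closed face whose position lies in that set.*

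3. *(Liquid phase.) If the position of an edge of type $\nu$ converges to a point inside $\mathcal E$, its probability converges to the value of $p_\nu$ at that point, which lies strictly between $0$ and $1$.*

4. *(Typical configurations.) Let $\sigma$ be a horizontal segment in the interior of $\mathcal D$, and let $\Phi$ be the flux of a lattice segment within bounded distance of $K\sigma$. For every $\eta>0$, with probability $1-O(e^{-cK})$,*
$$\Big|\frac\Phi K-\int_\sigma\Big(\frac{t-r}{2t}\,p_{\mathsf E}-\frac{t+r}{2t}\,p_{\mathsf W}\Big)du\Big|<\eta.\tag{3.8}$$
*The same holds for vertical segments, with $s,\mathsf N,\mathsf S$ in place of $r,\mathsf E,\mathsf W$. In particular, on any fixed disc inside $\mathcal E$, the probability that $M$ agrees with one of the crystals is $O(e^{-cK})$.*

*The constants $c>0$ may depend on all the fixed data.*

*Proof.* (1) Since $r,s<t$, the map (3.7) is a projective bijection from $\mathcal D$ onto the square $|x|+|y|\le1$, regular on both sets. It sends $\mathcal E$ to the ellipse $x^2/A+y^2/B=1$. By Cauchy–Schwarz, this ellipse lies in the square and touches its sides at the four points $(\pm A,\pm B)$.

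If all the $d_\nu$ are at most $0$, then $\Delta\ge AB-BA^2-AB^2=0$. On the square, any two of the $d_\nu$ have a nonpositive sum. So where $\Delta<0$, exactly one of them is positive and the other three are negative.

By (2.2), $n_f=K(t+ru+sv)/t+O(1)$. Thus the closed faces fill $K\mathcal D$ up to a boundary layer of bounded width, and their depths are comparable to $K$. Moreover, $f/n_f=(x,y)+O(1/K)$.

(2) and (3). By symmetry, consider an edge of type $\mathsf E$ with lower face $f$ of depth $n$. Evaluate $\Delta$ and $d=d_{\mathsf E}$ at $(x,y)=f/n$. In (3.5) we have $a+b=n(1-x)$ and $4ab=n^2\big((1-x)^2-y^2\big)$. Together with the identity $A\big((1-x)^2-y^2\big)=\Delta+d^2$, this gives

$$n-\mu=\frac nB\,d,\qquad R=\frac nB\sqrt{\Delta+d^2}.\tag{3.9}$$

So $n$ lies in $(\mu-R,\mu+R)$ exactly when $\Delta>0$.

If the position converges to a point with $\Delta>0$, Lemmas 3.2 and 3.3(a) give

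$$\mathbb P(e\in M)\longrightarrow\mathbb P\big(\sqrt{\Delta+d^2}\,\cos\Theta\le d\big)=\frac12+\frac1\pi\arctan\frac d{\sqrt\Delta}.$$

This proves (3).

If $\Delta\le-\eta<0$, then (3.9) and $|d|\le2$ give $|n-\mu|\ge R+\eta n/4$. By Lemmas 3.2 and 3.3(b), $\mathbb P(e\in M)$ is within $4e^{-cn}$ of $\mathbf 1(d>0)$. Take a union bound over $O(K^2)$ edges of all four types. With the required probability, the occupied axial edges near the given compact set are exactly those of type $\nu$.

A diagonal edge bordering a closed face ends in a triangle whose right-angle corner is a lower, hence closed, face. It is occupied exactly when the two axial edges of that triangle are empty. So the diagonal edges also agree with $M_\nu$, which proves (2).

(4) By (2.2), any $L$ consecutive horizontal steps cross $\frac{t-r}{2t}L+O(1)$ edges of type $\mathsf E$ and $\frac{t+r}{2t}L+O(1)$ edges of type $\mathsf W$. By (2) and (3), the edge probabilities converge to $p_\nu$ locally uniformly off $\mathcal E$, and $\sigma$ meets $\mathcal E$ in at most two points. Hence $\mathbb E\Phi/K$ converges to the integral in (3.8), and Lemma 2.2 gives (3.8).

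If $\sigma$ lies inside $\mathcal E$, the integral is strictly between $-\frac{t+r}{2t}|\sigma|$ and $\frac{t-r}{2t}|\sigma|$. These are the limits of $\Phi/K$ for $M_{\mathsf W}$ and $M_{\mathsf E}$, so both crystals are excluded. A vertical segment excludes $M_{\mathsf S}$ and $M_{\mathsf N}$. ∎

#### 3.3.3. Examples

**Example 3.5.** For $(r,s,t)=(0,0,1)$ we have $A=B=\frac12$ and $(x,y)=(u,v)$. The curve is the circle $u^2+v^2=\frac12$, and

$$p_{\mathsf N}=\frac12+\frac1\pi\arctan\frac{2v-1}{\sqrt{1-2u^2-2v^2}},$$

as in [CEP, Theorem 1].

**Example 3.6.** For $(r,s,t)=(1,1,3)$ and the apex $(0,-1,3)$, there are four equally likely matchings [DV, Example 2.10]. The edge east of the face $(1,-1)$ belongs to three of them. In coordinates centred at the apex it has $(i,j,n)=(1,0,1)$, and (3.5) gives $\mathbb P(Z_{0,0}\le1)=B+AB=\frac34$.

## 4. Discussion

### 4.1. The face density

The order parameter used in [DV] is

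$$\rho_f=\frac{\partial\log T_P}{\partial\log\tau_f}=\mathbb E\,\epsilon_f(M).$$

It is not needed for Theorem 3.4, but it distinguishes the same two phases.

**Proposition 4.1.** *On closed faces with positions in a compact subset of a corner, $\rho_f=O(e^{-cK})$. For every disc $U$ inside $\mathcal E$,*

$$\liminf_{K\to\infty}\sum_{f/K\in U}|\rho_f|>0.$$

*Proof.* For the first claim, by Theorem 3.4(2) and symmetry, it suffices to check that $\epsilon_f(M_{\mathsf E})=0$. The face $f$ has $v_f-4$ diagonal edges, one for each quadrant bounded by a higher and a lower neighbour. Suppose that $q$ of its two vertical neighbours are higher than $f$.

If the eastern neighbour is higher, the eastern side of $f$ carries one dimer and $2-q$ empty diagonal edges. If it is lower, that side carries $q$ occupied diagonal edges and no other dimer. In both cases, the number of dimers minus half the number of diagonal edges is $q/2$. The western side gives $1-q/2$ in the same way. Hence $\mathcal N_f=1+(v_f-4)/2$, that is, $\epsilon_f=0$.

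For the second claim, note that as a function of the apex, $\rho_f$ solves $\square\rho_f=0$ above the surface and equals $\mathbf 1_{\{f\}}$ on it. So every $\phi$ with $\square\phi=0$ above the surface satisfies

$$\phi(P)=\sum_{f'}\rho_{f'}\,\phi(f',h(f')).\tag{4.1}$$

Choose an edge of type $\mathsf E$ whose lower face $f$ has position tending to the centre of $U$. With $L=\lfloor\eta K\rfloor$, set

$$\phi=B\sum_{\ell=-L}^{-1}g(\,\cdot-Q_\ell).$$

For $\ell<0$, the points (2.3) lie on or below the surface, so (4.1) applies. The computation (3.6) shows that $0\le\phi\le1$ everywhere and that $\phi(P)=\mathbb P(n<Z_{a,b}\le n+L)$. This has a positive limit, by Lemma 3.3(a) and (3.9).

If $\phi(f',h(f'))\ne0$, then the support of $g$ and (2.2) give

$$|f'-f|_1-L\le h(f')-h(f)-2+L\le\frac{\max(r,s)}t\,|f'-f|_1+L.$$

Thus $|f'-f|_1=O(L)$, and $f'/K\in U$ if $\eta$ is small enough. Now (4.1) gives $\sum_{f'/K\in U}|\rho_{f'}|\ge\phi(P)$. ∎

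### 4.2. Scope of the method

The proof uses the surface only through (2.2), and the initial values only through the constancy of $A$ and $B$. It therefore applies unchanged when the uniform $(r,s,t)$ solution is restricted to another admissible slanted surface $(\tilde r,\tilde s,\tilde t)$: keep $A,B$ and replace $(r,s,t)$ by $(\tilde r,\tilde s,\tilde t)$ in Theorem 3.4. This proves that the "holographic" ellipses of [DV, §6.2] are arctic curves as well. We do not treat the $2\times2$-periodic examples of [DV, §§4–5], for which $A$ and $B$ vary with the lattice point.
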